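\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\hrok}{h^{\rm Rok}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gr}{Gr}

\title{Syndetic proximality characterizes entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every continuous map of a compact metric space with positive topological entropy has a syndetically scrambled Cantor set. The set can be chosen so that its diameter exceeds any given $\eps>0$ only at a set of times of Banach density zero. The same holds for actions of countably infinite amenable groups, and there is a converse: an action has zero entropy if and only if it is a factor of an action with no off-diagonal syndetically proximal pair. For an arbitrary countably infinite group, a free ergodic action has zero Rokhlin entropy if and only if it has a topological model with no such pair.
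\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite group with identity $e$. A \emph{flow} is an action of $G$ by homeomorphisms of a compact metric space $(X,d)$. For a finite set $F\subset G$, a set $S\subset G$ is \emph{$F$-syndetic} if it meets $Fg$ for every $g$. It is \emph{syndetic} if it is $F$-syndetic for some $F$. Its upper Banach density is
\[
d^*(S)=\inf_F\sup_g |S\cap Fg|/|F|,
\]
where $F$ runs over nonempty finite sets.

We call a set $K\subset X$
\begin{itemize}
\item \emph{syndetically proximal} if $\{g:\diam gK\le\eps\}$ is syndetic for every $\eps>0$;
\item \emph{Banach proximal} if $d^*(\{g:\diam gK>\eps\})=0$ for every $\eps>0$.
\end{itemize}
The second property implies the first. For pairs, these notions are due to Clay \cite{Cl} and to Li and Tu \cite{LT}. Such a set is \emph{syndetically scrambled}, respectively \emph{Banach scrambled}, if there is also $\delta>0$ such that any two distinct $x,x'\in K$ satisfy $d(gx,gx')\ge\delta$ for infinitely many $g$. These definitions are uniform over $K$, so they are stronger than the usual pairwise ones. A flow is \emph{SP-free} if no two distinct points form a syndetically proximal pair. For a continuous map we use the same definitions with nonnegative times only.

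\subsection*{Previous results}
Positive entropy implies Li--Yorke chaos. This was proved by Blanchard, Glasner, Kolyada and Maass \cite{BGKM} for maps, and by Kerr and Li \cite{KL2} for sofic groups. Liu \cite{Liu} proved it along any prescribed sequence, under positive sofic or Rokhlin entropy. For maps, positive entropy also gives asymptotic pairs \cite{BHR} and distributional chaos of type~2 \cite{Do}. For homeomorphisms it gives pairs whose distance tends to zero in two-sided density \cite{OW}, but it need not give two-sided asymptotic pairs \cite{LS}. None of these results produces a non-asymptotic pair that comes close with bounded gaps.

Syndetically scrambled sets were known in special classes of systems. Moothathu \cite{Mo} found them for interval maps of positive entropy. Moothathu and Oprocha \cite{MO} treated coded subshifts, mixing topologically Anosov maps and further interval maps. Li and Tu \cite{LT} found Banach scrambled sets for the full shift and for Li--Yorke chaotic interval maps. Moothathu and Oprocha asked how to prove that syndetically scrambled sets exist \cite[Question~1]{MO}. They pointed out that the usual Baire category method fails, since the relation is typically meagre. To our knowledge it was open whether positive entropy gives even one syndetically scrambled pair.

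In the converse direction, Downarowicz and Lacroix \cite{DL} proved that zero-entropy systems have extensions without asymptotic pairs. Downarowicz and Wi\k{e}cek \cite{DW} gave a version for amenable groups in terms of auxiliary orders on the group. Weiss \cite{We} constructed doubly minimal models for ergodic transformations of zero entropy; these are SP-free as $\Z$-flows.

\subsection*{New results}

\begin{main}\label{A}
Every flow of an amenable group with positive topological entropy contains a Banach scrambled Cantor set. So does every continuous self-map of a compact metric space with positive topological entropy.
\end{main}

In particular, all these systems have syndetically scrambled Cantor sets. Banach density zero cannot be improved to any fixed sublinear rate (Proposition~\ref{sharp}).

\begin{main}\label{B}
For a flow $X$ of an amenable group the following are equivalent:
\begin{enumerate}
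\item $\htop(X)=0$;
\item $X$ is a factor of an SP-free flow;
\item $X$ is a factor of a flow with no Banach scrambled Cantor set.
\end{enumerate}
The same holds for continuous surjections, with the forward-time notions. If $X$ is minimal, the extension in (2) can be taken minimal.
\end{main}

Asymptotic pairs are syndetically proximal, so Theorem~\ref{B} strengthens the extension theorem of \cite{DL}. Applied to a Sturmian subshift, it gives a minimal SP-free system that is not distal. This is a minimal system with proximal pairs but no syndetically proximal pairs, as asked for in \cite[Section~6]{MO}.

The \emph{Rokhlin entropy} $\hrok(X,\mu)$ of an ergodic probability-preserving action is the infimum of the Shannon entropies of its countable generating partitions \cite{Se}. For free ergodic actions of amenable groups it is the usual entropy \cite{ST}. A \emph{model} of an action is a flow with an invariant measure that makes it isomorphic to the action.

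\begin{main}\label{C}
Let $G$ be any countably infinite group, acting ergodically and essentially freely on a standard probability space $(X,\mu)$ and preserving $\mu$.
\begin{enumerate}
\item If $\hrok(X,\mu)>0$, every model contains a syndetically scrambled Cantor set.
\item If $\hrok(X,\mu)=0$, there is an SP-free model. It can be taken to be a free, minimal, topologically mixing action on the Cantor set.
\end{enumerate}
\end{main}

Thus zero Rokhlin entropy is characterized, for all countably infinite groups, by a relation from classical topological dynamics.

Theorem~\ref{B} for general amenable groups uses the recent comparison theorem of Glasner and Liu \cite{GL}. Theorems~\ref{A} and~\ref{C}, and Theorem~\ref{B} for $\Z$ and for maps, do not.

\section{Proof of Theorem \ref{A}}

In this section $G$ is amenable and $(W_n)$ is a left F\o lner sequence. Let $\mathbf A=(A_1,\dots,A_r)$, with $r\ge2$, be a tuple of disjoint closed subsets of $X$, and write $[r]=\{1,\dots,r\}$. A set $J\subset G$ is \emph{independent for} a compact set $K$ if for each $a\in[r]^J$ some $x\in K$ satisfies $jx\in A_{a(j)}$ for all $j\in J$.

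A \emph{class} is a $G$-invariant family of nonempty compact subsets of $X$ that is closed under Hausdorff limits and under passing to nonempty compact subsets. A class $\K$ is \emph{$\mathbf A$-rich} if there is $c>0$ such that every finite $F\subset G$ has a subset of size at least $c|F|$ that is independent for some $K\in\K$.

We use four known facts.
\begin{enumerate}
\item[(F1)] If $\htop(X)>0$, there is an off-diagonal IE-pair. This is a pair $x_1\ne x_2$ such that the class of all nonempty compact sets is $(A_1,A_2)$-rich for all disjoint closed neighbourhoods $A_i$ of $x_i$. The set of IE-pairs is invariant. See \cite{HY,KL1} and \cite[Chapter~12]{KL3}.
\item[(F2)] For each $r\ge 2$ there is $b>0$ such that every subset of $[r]^I$ with at least $(r-\frac12)^{|I|}$ elements, $I$ finite, projects onto $[r]^{I'}$ for some $I'\subset I$ with $|I'|\ge b|I|$ \cite{KM}.
\item[(F3)] If $\Phi\ge0$ is a monotone, subadditive, right-invariant function on finite subsets of $G$, then $\Phi(W)/|W|$ converges as $W$ becomes more and more left invariant \cite[Theorem~6.1]{LW}.
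\item[(F4)] There is a sequence of partitions of $G$ into finite tiles, each partition refining the next. Each uses right translates of finitely many shapes, and the shapes become arbitrarily left invariant \cite{DHZ}.
\end{enumerate}

\begin{lemma}\label{avg}
Let $c>0$. Suppose that for infinitely many $n$ there is a set $J_n\subset W_n$, independent for a compact set $K_n$, with $|J_n|\ge c|W_n|$. Let $F$ be finite. Then, along a subsequence, there are $g_n\in G$ such that:
\begin{itemize}
\item for each $g\in G$, eventually $gg_n\in W_n$;
\item $g_nK_n$ converges to a set for which some $J\subset F$ with $|J|\ge c|F|/2$ is independent.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\sum_{g\in F^{-1}W_n}|J_n\cap Fg|=|F||J_n|$. For a fixed finite $E\ni e$, the subset $\{g:Eg\subset W_n\}$ of $W_n$ contains all but $o(|W_n|)$ elements of $F^{-1}W_n$. So for large $n$ some $g$ in this subset has $|J_n\cap Fg|\ge c|F|/2$. The set $J_ng^{-1}\cap F$ is independent for $gK_n$. Let $E$ increase to $G$, and pass to a subsequence on which this subset of $F$ is constant and the compact sets converge. Independence passes to the limit because the $A_i$ are closed.
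\end{proof}

The next lemma adapts a doubling argument of Kerr and Li \cite{KL1}.

\begin{lemma}\label{double}
Let $\K$ be $\mathbf A$-rich and let $N\subset G$ be finite. There is $s\notin N$ such that $\K$ is rich for the tuple $(A_i\cap s^{-1}A_j)_{i,j\in[r]}$. If $G=\Z$, we can take $s>0$.
\end{lemma}

\begin{proof}
Take independent sets $J_n\subset W_n$ with $|J_n|\ge c|W_n|$. Choose $F$ with $|F|\ge3/c$ and $f'f^{-1}\notin N$ for all distinct $f,f'\in F$. For large $n$, the sum $\sum_{g\in F^{-1}W_n}|J_n\cap Fg|$ is at least $3|W_n|$ and has at most $2|W_n|$ terms. So at least $|W_n|/|F|$ terms exceed $1$.

Along a subsequence there are therefore fixed distinct $f,f'\in F$ such that, with $s=f'f^{-1}$, at least $|W_n|/|F|^3$ elements $j\in J_n$ have $sj\in J_n$. For $G=\Z$, order $f,f'$ so that $s>0$. We can select at least a third of these $j$ so that the pairs $\{j,sj\}$ are disjoint. The selected set is independent for the new tuple. Now apply Lemma~\ref{avg}.
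\end{proof}

For a class $\K$, a nonempty finite set $F$ and $\eps>0$, put
\[
\K(F,\eps)=\bigl\{K\in\K:\ |\{f\in F:\diam fgK>\eps\}|\le\eps|F|\ \text{ for all }g\in G\bigr\}.
\]
This is again a class. The main step is that this restriction can be imposed without losing richness.

\begin{lemma}\label{collapse}
If $\K$ is $\mathbf A$-rich and $\eps>0$, then $\K(F,\eps)$ is $\mathbf A$-rich for some $F$.
\end{lemma}

\begin{proof}
Let $c$ be a richness constant for $\K$. Let $P$ be a finite partition of $X$ whose cells have diameter at most $\eps$ and meet at most one $A_i$ each. Put $\lambda=2(\log|P|+1)/c$.

\emph{Step 1: a subadditive function.}
An \emph{experiment} on a finite set $W\subset G$ consists of a set $K\in\K$, a set $J\subset W$, and a finitely valued random point $x\in K$. We require that $jx\in A_{a(j)}$ for all $j\in J$, where the random pattern $a$ is uniform on $[r]^J$. Let $Y_g$ be the cell of $P$ containing $gx$, and write $Y_W=(Y_g)_{g\in W}$. The \emph{score} of the experiment is $H(Y_W)+\lambda|J|$, where $H$ is Shannon entropy. Let $\Phi(W)$ be the supremum of the scores.

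Experiments can be translated, and they can be restricted to subsets of $W$. Hence $\Phi$ satisfies the hypotheses of (F3); call the limit $\phi$. By richness, $\Phi(W)\ge\lambda c|W|$. On each $W_n$ fix an experiment with score at least $\Phi(W_n)-1$. Since $H(Y_{W_n})\le|W_n|\log|P|$, its set $J_n$ satisfies
\begin{equation}\label{Jbig}
|J_n|\ge c|W_n|/2 .
\end{equation}

\emph{Step 2: sparse unions of tiles.}
Fix an integer $m>2/\eps$, and then $\theta>0$ with
\[
4m\theta/c\le\log r-\log(r-\tfrac12).
\]
By (F3) and (F4), there is a tiling all of whose tiles $T$ satisfy $\Phi(T)\le(\phi+\theta)|T|$. Let $M$ be the largest size of its tiles. Take a later tiling whose tiles all have at least $mM$ elements.

Inside each large tile $T'$, colour the small tiles one at a time with $m$ colours, always using a colour that covers the fewest points so far. Each colour then covers at most $|T'|/m+M\le2|T'|/m$ points of $T'$. Let $S_1,\dots,S_m\subset G$ be the colour classes. The large tiles meeting $Fg$ lie in $EFg$ for a fixed finite set $E$. So every sufficiently invariant $F$ satisfies
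\begin{equation}\label{sparse}
|S_i\cap Fg|\le\eps|F|\qquad\text{for all $i$ and $g$.}
\end{equation}
Fix such an $F$. By \eqref{Jbig}, along a subsequence there is one colour class $S$ for which $I_n=J_n\cap S$ has at least $c|W_n|/(2m)$ elements.

\emph{Step 3: conditioning outside $S$.}
Both $S$ and its complement are unions of small tiles. By subadditivity,
\[
H(Y_{W_n\cap S})+H(Y_{W_n\setminus S})+\lambda|J_n|
\le\Phi(W_n\cap S)+\Phi(W_n\setminus S)\le(\phi+\theta+o(1))|W_n|.
\]
On the other hand, $H(Y_{W_n})+\lambda|J_n|=(\phi+o(1))|W_n|$. Subtracting, the mutual information of $Y_{W_n\cap S}$ and $Y_{W_n\setminus S}$ is at most $2\theta|W_n|$ for large $n$. The pattern $a|_{I_n}$ is uniform and is a function of $Y_{W_n\cap S}$. Therefore
\[
H(a|_{I_n}\mid Y_{W_n\setminus S})\ge|I_n|\log r-2\theta|W_n|\ge|I_n|\log(r-\tfrac12).
\]
So some value of $Y_{W_n\setminus S}$ is compatible with at least $(r-\frac12)^{|I_n|}$ patterns on $I_n$. Let $K_n\in\K$ be the finite set of values of $x$ giving that value. Then
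\begin{equation}\label{thin}
\diam gK_n\le\eps\qquad\text{for all } g\in W_n\setminus S.
\end{equation}
By (F2), a subset of $W_n$ of size at least $bc|W_n|/(2m)$ is independent for $K_n$.

Apply Lemma~\ref{avg} to the sets $K_n$ and an arbitrary finite subset of $G$. For each $g$, eventually $Fgg_n\subset W_n$. By \eqref{sparse} and \eqref{thin}, the limit of $g_nK_n$ lies in $\K(F,\eps)$. Hence this class is $\mathbf A$-rich, with constant $bc/(4m)$.
\end{proof}

\begin{prop}\label{local}
If the class of all nonempty compact sets is $\mathbf A$-rich, there are a compact Banach proximal set $K$ and an infinite set $J\ni e$ that is independent for $K$. If $G=\Z$, we can take $J\subset[0,\infty)$.
\end{prop}

\begin{proof}
For finite $J$ let $\mathbf A^J=\bigl(\bigcap_{j\in J}j^{-1}A_{a(j)}\bigr)_{a\in[r]^J}$. Start with the class $\K_0$ of all nonempty compact sets and with $J_0=\{e\}$.

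Suppose that $\K_{k-1}$ is $\mathbf A^{J_{k-1}}$-rich. Lemma~\ref{double} gives $s\notin J_{k-1}^{-1}J_{k-1}$ such that $\K_{k-1}$ is $\mathbf A^{J_k}$-rich, where $J_k=J_{k-1}\sqcup J_{k-1}s$. Lemma~\ref{collapse} then gives an $\mathbf A^{J_k}$-rich class $\K_k=\K_{k-1}(F_k,1/k)$.

Richness applied to the set $\{e\}$ gives $K_k\in\K_k$ meeting every member of $\mathbf A^{J_k}$. Let $K$ be a limit point of $(K_k)$. It lies in every $\K_k$, so it is Banach proximal. Every $J_k$ is independent for $K$ with respect to $\mathbf A$, and by compactness so is $J=\bigcup_kJ_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $(A_1,A_2)$ from (F1), and $K,J$ from Proposition~\ref{local}. The itinerary map sends the compact set $\{x\in K:Jx\subset A_1\cup A_2\}$ continuously onto $\{1,2\}^J$. Choose a Cantor subset of $\{1,2\}^J$ whose distinct points differ in infinitely many coordinates. Its image under a Borel section of the itinerary map is an uncountable Borel set, so it contains a Cantor set. This Cantor set is Banach scrambled, with $\delta=d(A_1,A_2)$.

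For a continuous map, pass to the natural extension, which has the same entropy, and let $p$ be its projection to $X$. Shift an off-diagonal IE-pair so that its two points have distinct projections. We can then choose $A_1,A_2$ with $pA_1\cap pA_2=\emptyset$. Run the construction with $J\subset[0,\infty)$ and project the Cantor set by $p$.
\end{proof}

\section{Proof of Theorem \ref{C}(1)}

Let $X$ be a flow with an ergodic nonatomic invariant measure $\mu$, and fix $h$ with $0<h<\hrok(X,\mu)$. Freeness is not needed in this section.

There are Borel sets $B$ of arbitrarily small measure to which every point returns $F$-syndetically, for some $F$ depending only on $B$. Indeed, take $A$ of small positive measure, take a finite $F\ni e$ with $\mu(F^{-1}A)$ close to $1$, and put $B=A\cup(X\setminus F^{-1}A)$.

Let $P_n$ be a finite Borel partition into sets of diameter at most $1/n$. Let $Q_n$ consist of $X\setminus B_n$ and the traces of $P_n$ on $B_n$, where $B_n$ is as above and so small that $H(Q_n)<2^{-n-1}h$. Let $\pi(x)$ record the $Q_n$-cell of $gx$ for all $n\ge1$ and $g\in G$. If $gx\in B_n$, then $g$ maps the whole fibre of $\pi$ through $x$ into one cell of $P_n$. Hence \emph{the closure of every fibre of $\pi$ is syndetically proximal.}

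Let $(\mu_y)$ be the disintegration of $\mu$ over $\pi$. Consider the invariant metric $\rho(x,x')=\sup_gd(gx,gx')$. For $\delta>0$, the function
\[
x\mapsto\mu_{\pi(x)}\{x':\rho(x,x')\le\delta\}
\]
is invariant, so it equals a constant $m_\delta$ almost everywhere.

We claim that $m_\delta=0$ for some $\delta>0$. Suppose not. For each $k\geq1$, measurable selection gives a section $\sigma_k$ of $\pi$ such that $\{x:\rho(x,\sigma_k\pi x)\le1/k\}$ has positive measure. Choose a Borel subset $C_k$ of this set, of positive measure, with $H(\{C_k,X\setminus C_k\})<2^{-k-1}h$.

Almost every orbit visits every $C_k$. If $\pi x=\pi x'$ and $gx,gx'\in C_k$, then $\rho(x,x')=\rho(gx,gx')\le2/k$. So the join of all the $Q_n$ and all the $\{C_k,X\setminus C_k\}$ is generating. It is countable modulo null sets and has entropy less than $h$. This contradiction proves the claim.

Fix $\delta$ with $m_\delta=0$. For the invariant measure $\int\mu_{\pi(x)}\times\mu_{\pi(x)}\,d\mu(x)$, almost every pair visits the open set $\{(x,x'):d(x,x')>\delta\}$. By Poincar\'e recurrence, almost every pair visits it infinitely often. The pairs with infinitely many visits form a $G_\delta$ set $\mathcal R$.

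Choose $y$ such that $\mu_y$ is carried by $\pi^{-1}(y)$ and $(\mu_y\times\mu_y)(\mathcal R)=1$. Let $S$ be the support of $\mu_y$. Then $\mathcal R\cap S^2$ is dense in $S^2$ and misses the diagonal, so $S$ has no isolated points. The Kuratowski--Mycielski theorem (see \cite[Theorem~3.1]{MO}) gives a Cantor set in $S$ whose pairs of distinct points all lie in $\mathcal R$. It lies in the closure of $\pi^{-1}(y)$, so it is syndetically scrambled. \qed

\section{Proof of Theorem \ref{C}(2)}

We derive the theorem from the following statement.

\begin{prop}\label{model}
Let a countably infinite group $\Gamma$ act freely and ergodically on $(X,\mu)$, preserving $\mu$. Suppose that there are generating partitions $\{A,X\setminus A\}$ with $\mu(A)$ arbitrarily small. Then the action has a free, topologically mixing, zero-dimensional model $Z$ in which the orbit closure of every off-diagonal pair contains a graph
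\[
\Gr(s)=\{(z,sz):z\in Z\}\qquad\text{with } s\ne e.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{C}(2) from Proposition \ref{model}]
Seward's generator theorem \cite{Se} says that a nonatomic ergodic action has a generating partition with any prescribed distribution whose entropy exceeds $\hrok$. So there are generating partitions $\{A,X\setminus A\}$ with $\mu(A)>0$ arbitrarily small.

Let $\Gamma=G\times\Z/2\Z$, with central involution $\tau$, act on $X\times\Z/2\Z$. This action is free and ergodic. The sets $A\times\{0\}$ generate it, since their $G$-translates cover $X\times\{0\}$ up to a null set. Let $Z$ be the model from Proposition~\ref{model}. With the image of $\mu\times\delta_0$, it is a model of the $G$-action on $(X,\mu)$.

Let $O$ be the $\Gamma$-orbit closure of an off-diagonal pair. It contains some $\Gr(s)$ with $s\ne e$, and hence the graphs of all conjugates of $s$. If there are finitely many conjugates, the union of these graphs is closed and invariant, and it misses the diagonal by freeness. If there are infinitely many, mixing gives $O=Z^2\supset\Gr(\tau)$. In both cases $O$ contains a nonempty closed invariant set disjoint from the diagonal.

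This is impossible for a syndetically proximal pair, because being $\eps$-close at an $F$-syndetic set of times passes to the orbit closure. A syndetic subset of $G$ is syndetic in $\Gamma$, so $Z$ is SP-free as a $G$-flow.

Applying the graph property to $(z,\tau z)$ shows that every $\Gamma$-orbit is dense. If $M$ is a $G$-minimal set, then $M\cup\tau M=Z$. Mixing rules out $M\cap\tau M=\emptyset$, so $M=Z$. Being infinite, minimal and zero-dimensional, $Z$ is a Cantor set.
\end{proof}

The model will be an inverse limit of shifts of finite type. We use three ideas from earlier work: random patterns on packings with two scales, from Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV}; labelled markers that force freeness, from Gao, Jackson and Seward \cite{GJS}; and moving information by piecewise translations, from Seward \cite{Se}.

\subsection{Packing shifts}
Let $L$ be a finite set of labels. Consider a graph on $\Gamma\times L$ that is invariant under right translations and in which distinct vertices over the same group element are adjacent. Assume that it has a \emph{range}: a finite symmetric set $R\ni e$ such that $g'\in Rg$ whenever $(g,\ell)$ and $(g',\ell')$ are adjacent.

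A \emph{packing} is a set of pairwise nonadjacent vertices. The maximal packings form a subshift $\Sigma\subset(L\cup\{\emptyset\})^\Gamma$, with the action $(hy)(g)=y(gh)$. We call it a \emph{packing shift}.

If $y\in\Sigma$ and a maximal packing contains the part of $y$ over $RD$, then it agrees with $y$ on $D$. Indeed, each vertex over $D$ that is not in $y$ has a neighbour in that part. If the sets $R^2D_j$ are pairwise disjoint and $y_j\in\Sigma$, the union of the parts of $y_j$ over $RD_j$ is a packing. So some point of $\Sigma$ agrees with $y_j$ on $D_j$ for all $j$. We call this \emph{gluing}. In particular, $\Sigma$ is topologically mixing.

Packings can also be \emph{completed} equivariantly. Let $W$ be a zero-dimensional $\Gamma$-flow in which no element of $R\setminus\{e\}$ has a fixed point, and suppose that a packing depends continuously and equivariantly on $w\in W$. Partition $W$ into finitely many clopen sets $W_k$ with $rW_k\cap W_k=\emptyset$ for $r\in R\setminus\{e\}$. For each pair $(k,\ell)$ in turn, add all vertices $(g,\ell)$ with $gw\in W_k$ that have no neighbour in the current packing. Vertices added at the same time are nonadjacent. The result is a continuous equivariant map $W\to\Sigma$.

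The same procedure gives a packing that is maximal within a set of allowed vertices depending continuously and equivariantly on $w$. It also works measurably for a free action, using a finite Borel colouring \cite{KST}.

For a packing shift $\Sigma$, a finite set $F\ni e$ and $s\in\Gamma$, write
\[
\PP_s=\{(y|_F,(sy)|_F):y\in\Sigma\}.
\]

\begin{lemma}\label{random}
Given $\Sigma$ and $F$, there is $\kappa>0$ such that for every finite set $I$ there are random points $y_i\in\Sigma$, $i\in I$, with the following property.

Let $i,i'\in I$, let $g_1,\dots,g_N$ be distinct, and let $g'_1,\dots,g'_N$ be distinct. Let $p$ be a pair of $F$-patterns of $\Sigma$. If $i=i'$, assume that $p\in\PP_{g'_jg_j^{-1}}$ for all $j$. Then, with probability at least $1-\exp(-\kappa N)$, there is $j$ with
\[
\bigl((g_jy_i)|_F,(g'_jy_{i'})|_F\bigr)=p.
\]
\end{lemma}

\begin{proof}
Let $S=\{s:R^2F\cap R^2Fs\ne\emptyset\}$ and $T=(R^2FS)^{-1}R^2FS$. A \emph{proposal} is either blank or a pattern of $\Sigma$ on $F\cup Fs$ for some $s\in S$. Let $q$ be the number of proposals. Choose one uniformly and independently at every site $(i,g)\in I\times\Gamma$.

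A nonblank proposal at $(i,g)$ asks that $gy_i$ show its pattern, so it prescribes $y_i$ on $D=(F\cup Fs)g$. Retain it if $R^2D$ is disjoint from the corresponding set of every other nonblank proposal with index $i$. Only sites in $\{i\}\times Tg$ affect this decision. By gluing, there are points $y_i$ satisfying all retained proposals; take the lexicographically least ones.

For each $j$, one choice of proposals on $X_j=(\{i\}\times Tg_j)\cup(\{i'\}\times Tg'_j)$ forces the desired equality. If $i=i'$ and $g'_jg_j^{-1}\in S$, put a single proposal realizing $p$ at $(i,g_j)$. Otherwise put the two patterns of $p$ at $(i,g_j)$ and $(i',g'_j)$. In both cases leave the rest of $X_j$ blank.

This choice has probability at least $q^{-2|T|}$. Each $X_j$ meets at most $4|T|^2$ of the sets $X_k$, so at least $N/(4|T|^2)$ of them are pairwise disjoint. Take $\kappa=q^{-2|T|}/(4|T|^2)$.
\end{proof}

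\subsection{The inductive step}
Assume the hypotheses of Proposition~\ref{model}.

\begin{lemma}\label{step}
Let $\Sigma$ be a packing shift, $\gamma:X\to\Sigma$ a measurable equivariant map, $F\ni e$ a finite set, and $0<\eps<1$. There are a packing shift $\Sigma'$, an almost everywhere injective measurable equivariant map $\gamma':X\to\Sigma'$, and a continuous equivariant map $\varphi:\Sigma'\to\Sigma$ such that:
\begin{enumerate}
\item[(a)] no element of $F\setminus\{e\}$ fixes a point of $\Sigma'$;
\item[(b)] $\mu\{x:\varphi(\gamma'x)(e)\ne(\gamma x)(e)\}\le\eps$;
\item[(c)] for all $s\in\Gamma$ and $y\in\Sigma$, some $\omega\in\Sigma'$ has $\varphi(\omega)=y$ on $F\cup Fs$;
\item[(d)] for all distinct $\omega,\omega'\in\Sigma'$ there is $s\ne e$ such that every $p\in\PP_s$ equals $\bigl((g\varphi(\omega))|_F,(g\varphi(\omega'))|_F\bigr)$ for some $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
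\emph{Step 1: regions.}
Let $L$ and $R$ be the label set and range of $\Sigma$. For a finite set $D$, let $D^+$ be any superset of $R^3D$ with $\lceil6|R^3D|/\eps\rceil$ elements. Let $\Lambda\ni e$ be a subset of $\Gamma$ with $N$ elements, where $N$ will be large. Put $Q=F\Lambda$ and define, in this order,
\begin{align*}
U_0&=\{e\}, & D_0&=Q,\\
U_1&=(D_0^+)^{-1}D_0^+, & D_1&=QU_1, & V&=\Lambda(D_1^+)^{-1}D_1^+\Lambda^{-1},\\
U_2&=U_1\cup V\Lambda, & D_2&=QU_2, & B&=(D_1^+\cup D_2^+)^{-1}(D_1^+\cup D_2^+).
\end{align*}
The set $B$ is symmetric and contains $F$, $R$ and $U_1$. The sizes of all these sets are bounded by a polynomial in $N$ that depends only on $R$, $F$ and $\eps$.

\emph{Step 2: the shift $\Sigma'$.}
A label of $\Sigma'$ consists of a \emph{type} $t\in\{1,2\}$, one of $|B^3|+1$ \emph{names}, and two \emph{bits}. Two distinct vertices over $g,g'$, of types $t,t'$, are adjacent if $D_t^+g\cap D_{t'}^+g'\ne\emptyset$, or if they have the same name and $g'\in B^3g$. Call the labelled elements of $\omega\in\Sigma'$ its \emph{markers}.

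Every set $Bg$ contains a marker. Otherwise we could add a vertex over $g$ with a name not used in $B^3g$. Now suppose that $s\omega=\omega$ with $s\in B\setminus\{e\}$, and take a marker $c\in B$. Then $cs\in B^3c$ is another marker with the same name, which is impossible. So no element of $B\setminus\{e\}$ has a fixed point. This proves (a).

\emph{Step 3: the map $\gamma'$.}
Completing the empty packing gives a measurable equivariant map $X\to\Sigma'$. Let $M$ be the set of $x$ with a marker at $e$. Then $BM=X$, so $\mu(M)\ge1/|B|$. Changing bits preserves membership in $\Sigma'$, and we now choose the bits, as functions on $M$, so that they encode $X$.

Take a generating set $A$ with $\mu(A)\le|B|^{-3}$, and let $M_0=M\cap BA$. Then $|B|\mu(M_0)\le\mu(M)$. We construct injections $\theta_b:M_0\to M$, $b\in B$, with disjoint images. For each $b$ in turn, run through all $g\in\Gamma$, and set $\theta_b(x)=gx$ whenever $\theta_b(x)$ is still undefined and $gx$ is an unused point of $M$. At the end of the run for $b$, the unused part of $M$ has at least the measure of the unmatched part of $M_0$. No translate of the unmatched part meets the unused part. By ergodicity, the unmatched part is null.

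Let the first bit be the indicator of $M_0$. Let the second bit be $1_A(bx)$ at the point $\theta_b(x)$, and $0$ outside the images of the $\theta_b$. Call the resulting map $\gamma'$.

The sets $\{x\in M_0:\theta_b(x)=gx\}$ lie in the invariant $\sigma$-algebra generated by $M$ and $M_0$, so they are $\gamma'$-measurable. Reading the second bit shows that each $M_0\cap b^{-1}A$ is $\gamma'$-measurable. Hence so is $A=\bigcup_{b\in B}b(M_0\cap b^{-1}A)$. Thus $\gamma'$ is injective almost everywhere.

\emph{Step 4: patterns.}
Let $I$ consist of the labels of $\Sigma'$ and one more index $0$, to which we give type $0$. We claim that for large $N$ there are $y_i\in\Sigma$, $i\in I$, such that:
\begin{enumerate}
\item[(P1)] for all distinct $(i,u),(i',u')\in I\times U_2$ there is $s\ne e$ such that every $p\in\PP_s$ equals $\bigl((auy_i)|_F,(au'y_{i'})|_F\bigr)$ for some $a\in\Lambda$;
\item[(P2)] for all $i\in I$ and $s\in V$, every $p\in\PP_s$ equals $\bigl((ay_i)|_F,(say_i)|_F\bigr)$ for some $a\in\Lambda$.
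\end{enumerate}
Let $C$ be the number of sets of pairs of $F$-patterns of $\Sigma$. In (P1), if $i\ne i'$, take any $s\ne e$. If $i=i'$, the elements $s_a=au'u^{-1}a^{-1}$ differ from $e$, and $\PP_{s_a}$ is the same set for at least $N/C$ values of $a$; take $s$ among those $s_a$.

By Lemma~\ref{random}, each individual requirement in (P1) and (P2) fails with probability at most $\exp(-\kappa N/C)$. There are only polynomially many requirements, and $\kappa$ and $C$ do not depend on $N$. This proves the claim. Fix such an $N$ and such points $y_i$.

\emph{Step 5: the map $\varphi$.}
Given $\omega\in\Sigma'$, we add \emph{auxiliary markers}, of index and type $0$. A position $c$ is allowed if $R^2D_0c$ misses $R^2D_tc'$ for every marker $c'$ of $\omega$, where $t$ is the type of $c'$. Choose a maximal set of allowed positions $c$ with pairwise disjoint sets $D_0^+c$. This packing problem has range $U_1\subset B$, so the choice can be made continuously and equivariantly.

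From now on, markers include the auxiliary ones. The sets $R^2D_tc$, over all markers $c$ with their types $t$, are pairwise disjoint. Moreover,
\begin{equation}\label{anchor}
\text{there are a marker $c$, of some type $t$, and $u\in U_t$ with } uc\in U_1 .
\end{equation}
To see this, apply maximality at the position $e$. One possibility is that $D_0^+$ meets $D_0^+c$ for an auxiliary marker $c$, and then $c\in U_1$. The other is that $R^2Q$ meets $R^2QU_tc$ for a marker $c$ of type $t\ge1$. Then $uc\in(R^2Q)^{-1}R^2Q\subset U_1$ for some $u\in U_t$.

Since $\gamma'$ is injective, approximation by clopen sets gives a continuous equivariant map $\xi:\Sigma'\to(L\cup\{\emptyset\})^\Gamma$ such that $\xi(\gamma'x)=\gamma x$ on $R^2$ with probability at least $1-\eps/2$. For $\omega\in\Sigma'$, form a packing in $\Gamma\times L$ from:
\begin{itemize}
\item for each marker $c$, of index $i$ and type $t$, the part of $c^{-1}y_i$ over $RD_tc$;
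\item those vertices of $\xi(\omega)$ that have no neighbour in $\xi(\omega)$ and lie over none of the sets $R^2D_tc$.
\end{itemize}
Since $R\subset B$, we can complete it continuously and equivariantly to $\varphi(\omega)\in\Sigma$. Then
\begin{equation}\label{stamp}
c\,\varphi(\omega)=y_i\ \text{ on } D_t\qquad\text{for each marker $c$ of index $i$ and type $t$.}
\end{equation}

\emph{Step 6: proof of (b).}
Suppose that $\xi(\gamma'x)=\gamma x$ on $R^2$ and that $R$ misses all the sets $R^2D_tc$. Then the packing above contains the part of $\gamma x$ over $R$, so $\varphi(\gamma'x)(e)=(\gamma x)(e)$.

Let $M_t$ be the set of $x$ for which $\gamma'x$ has a marker of type $t$ at $e$. The translates $gM_t$, $g\in D_t^+$, are disjoint, so $\mu(M_t)\le1/|D_t^+|$. If $R$ meets some $R^2D_tc$, then $x\in R^3D_tM_t$. The total probability of this is at most $\sum_{t=0}^2|R^3D_t|/|D_t^+|\le\eps/2$. This proves (b).

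\emph{Step 7: proof of (c).}
Suppose first that $s\in V$. Take a label $i$ of type $2$. By (P2), there is $a\in\Lambda$ with $ay_i=y$ on $F\cup Fs$. Take $\omega$ with label $i$ at $a^{-1}$. Since $Fa\cup Fsa\subset D_2$, equation \eqref{stamp} gives $\varphi(\omega)=y$ on $F\cup Fs$.

Now suppose that $s\notin V$. Take labels $i,i'$ of type $1$ with different names. By (P2) for $e\in V$, there are $a,a'\in\Lambda$ with $ay_i=y$ and $a'y_{i'}=sy$ on $F$. The vertices $(a^{-1},i)$ and $(a'^{-1}s,i')$ are nonadjacent because $s\notin V$. So some $\omega\in\Sigma'$ contains both, and \eqref{stamp} again gives the conclusion.

\emph{Step 8: proof of (d).}
The conclusion is unaffected by translating the pair. It is also unaffected by swapping the two points, which replaces $s$ by $s^{-1}$. So assume that $\omega$ has label $i$ at $e$ and $\omega'$ does not.

Apply \eqref{anchor} to $\omega'$. We get a marker $c$ of index $i'$ and type $t$, and $u\in U_t$, with $v=uc\in U_1$. Since $Qv\subset D_1\subset D_2$ and $Qu\subset D_t$, equation \eqref{stamp} gives
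\[
v\varphi(\omega)=vy_i\quad\text{and}\quad v\varphi(\omega')=uy_{i'}\qquad\text{on } Q=F\Lambda .
\]
We have $(i,v)\ne(i',u)$, for otherwise $c=e$ would carry the label $i$ in $\omega'$. Now (P1) gives (d), with $g=av$.
\end{proof}

\subsection{Proof of Proposition \ref{model}}
Start with a one-point packing shift $\Sigma_1$ and the constant map $\gamma_1$. Given $\Sigma_n$ and $\gamma_n$, choose a finite set $F_n\ni e$ and apply Lemma~\ref{step} with $F=F_n$ and $\eps=2^{-n}/|F_n|$. This gives $\Sigma_{n+1}$, $\gamma_{n+1}$ and $\varphi_n:\Sigma_{n+1}\to\Sigma_n$.

We let $F_n$ increase to $\Gamma$. For $n\ge2$ we take it so large that:
\begin{enumerate}
\item[(i)] the $F_n$-pattern of a point of $\Sigma_n$ determines the $F_{n-1}$-patterns of its images in all $\Sigma_m$, $m<n$;
\item[(ii)] outside a set of measure $2^{-n}$, the $F_n$-pattern of $\gamma_nx$ determines which of the first $n$ members of a fixed countable separating family of Borel sets contain $x$.
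\end{enumerate}

Let $Z=\varprojlim(\Sigma_n,\varphi_n)$. It is zero-dimensional, and it is free by (a). By (i), the partitions of $Z$ according to $z_n|_{F_n}$ have mesh tending to $0$.

\emph{Mixing.} Let $y\in\Sigma_n$ and $s\in\Gamma$. Apply (c) repeatedly with this $s$, and use (i) and compactness. We obtain $z\in Z$ with $z_n=y$ on $F_n\cup F_ns$. Since each $\Sigma_n$ is mixing, so is $Z$.

\emph{Graphs.} Let $z\ne z'$. For all large $n$ we have $z_{n+1}\ne z'_{n+1}$. By (d), there are $s_n\ne e$ and $\eta_n\to0$ such that the orbit of $(z,z')$ comes within $\eta_n$ of every point of $\Gr(s_n)$. If some $s$ occurs infinitely often among the $s_n$, the orbit closure contains $\Gr(s)$. Otherwise $s_n$ leaves every finite set, and by mixing the orbit closure is $Z^2$.

\emph{The measure.} By (b) and the Borel--Cantelli lemma, for almost every $x$ we have $\varphi_n(\gamma_{n+1}x)=\gamma_nx$ on $F_n$ for all large $n$. By (i), the images of $\gamma_nx$ in each $\Sigma_m$ then converge as $n\to\infty$. This defines a measurable equivariant map $\zeta:X\to Z$, and $(\zeta x)_n=\gamma_nx$ on $F_n$ for all large $n$. By (ii) and Borel--Cantelli, $\zeta$ is injective on a set of full measure. So $(Z,\zeta_*\mu)$ is a model. \qed

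\section{Proof of Theorem \ref{B}}

The implication (2)$\Rightarrow$(3) is immediate. The implication (3)$\Rightarrow$(1) follows from Theorem~\ref{A}, since factors do not increase entropy. The last assertion follows by passing to a minimal subsystem of the extension. It remains to prove (1)$\Rightarrow$(2). We use a generic circle extension in the closure of the coboundaries, as in Glasner and Weiss \cite{GW}.

\subsection*{The base}
The group $G$ has a free flow of zero entropy \cite{DHZ}, and hence a free ergodic action of zero Rokhlin entropy \cite{ST}. Theorem~\ref{C} gives a free SP-free flow $Z$ on the Cantor set. By Theorem~\ref{A}, $\htop(Z)=0$.

The flow $Z$ has \emph{clopen castles with arbitrarily invariant shapes}. This means that there are finitely many finite sets $T_k\subset G$, as left invariant as we wish, and clopen sets $V_k$, such that the sets $tV_k$, $t\in T_k$, partition $Z$. Indeed, every zero-dimensional flow of an amenable group has comparison \cite{GL}. For free zero-dimensional flows, comparison implies almost finiteness \cite{KS}, which gives such castles \cite[Theorem~10.2]{Ke}. For $G=\Z$ one can simply take $Z$ to be the dyadic odometer.

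Every free flow of an amenable group has a zero-dimensional principal extension, which in particular has the same entropy \cite{Hu}. Apply this to $X\times Z$. We may thus assume that $X$ is zero-dimensional, has zero entropy, and has a factor map $\pi:X\to Z$.

\subsection*{A residual set of cocycles}
Let $\T=\R/\Z$, and let $\|\cdot\|$ be the distance to $0$. For a locally constant function $b:X\to\R$, put $c_b(g,x)=b(gx)-b(x)\bmod1$. Let $\mathcal C$ be the closure of these cocycles in $\prod_{g\in G}C(X,\T)$. It is completely metrizable. Each $c\in\mathcal C$ defines an extension $X_c=X\times\T$ of $X$, with $g(x,t)=(gx,t+c(g,x))$.

Fix a refining sequence of finite clopen partitions $P_i$ of $X$ with mesh tending to $0$. For a pair $(x,x')$ write
\[
S_i(x,x')=\{g:P_i(gx)=P_i(gx')\},\qquad \Delta_c(g)=c(g,x)-c(g,x').
\]
Let $\mathcal R(i,F)$ be the compact set of pairs such that $\pi x=\pi x'$, $P_i(x)\ne P_i(x')$, and $S_i(x,x')$ is $F$-syndetic. Let $\mathcal O(i,F)$ be the set of $c\in\mathcal C$ such that every pair in $\mathcal R(i,F)$ has $g,g'\in S_i(x,x')$ with
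\[
\|\Delta_c(g)-\Delta_c(g')\|>1/4 .
\]

\begin{lemma}
Each $\mathcal O(i,F)$ is open and dense in $\mathcal C$.
\end{lemma}

\begin{proof}
Openness follows from compactness of $\mathcal R(i,F)$. For density, fix a locally constant function $b_0$, a finite symmetric set $E\ni e$, and an integer $m\ge1$. We find a locally constant $b$ such that $c_{b_0+b}\in\mathcal O(i,F)$ and $|b(hx)-b(x)|\le2/m$ for all $h\in E$ and $x\in X$.

Let $\psi=\frac1m\sum_{k=0}^{m-1}1_{E^kF}$, and let $D$ be its support. Then $\psi=1$ on $F$, and $|\psi(hg)-\psi(g)|\le1/m$ for $h\in E$. Let $P$ be a finite clopen partition that refines $P_i$ and on whose cells $b_0$ is constant.

A sufficiently invariant finite set $T$ contains disjoint translates $Dt_1,\dots,Dt_M$ with $M\ge|T|/(2|D|^2)$. Since $X$ has zero entropy, the number $N_T$ of names $u(w)=(P(tw))_{t\in T}$, $w\in X$, is $\exp(o(|T|))$. Choose a castle all of whose shapes are so invariant that
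\begin{equation}\label{count}
N_T^2\,2^{-(M-1)}<1 .
\end{equation}

Consider one tower $(T,V)$. For every name $u$ and every $j\le M$, choose $\theta(u,j)\in[0,1]$ uniformly and independently. Define
\[
b(tw)=\sum_{j=1}^M\theta(u(w),j)\,\psi(tt_j^{-1})\qquad(w\in\pi^{-1}V,\ t\in T).
\]
Doing this on all towers defines a locally constant function $b$. Along each orbit, $b$ is a sum of disjointly supported right translates of $\psi$ with coefficients in $[0,1]$. This gives the bound $2/m$.

Let $u\ne u'$ be names whose $P_i$-symbols agree somewhere in each $Ft_j$. Fix such places $g_j\in Ft_j$, depending only on $(u,u')$. If $w,w'\in\pi^{-1}V$ have these names, then
\[
\alpha_j:=(b_0+b)(g_jw)-(b_0+b)(g_jw')=\beta_j+\theta(u,j)-\theta(u',j),
\]
where $\beta_j$ depends only on $(u,u')$. Modulo $1$, the $\alpha_j$ are independent and uniform. The probability that $\|\alpha_j-\alpha_1\|\le1/4$ for all $j$ is $2^{-(M-1)}$. By \eqref{count}, we can fix $\theta$ so that this happens for no such pair $(u,u')$.

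Every pair in $\mathcal R(i,F)$ has the form $(tw,tw')$, for one tower $(T,V)$, with $t\in T$ and $w,w'\in\pi^{-1}V$. The names of $w$ and $w'$ form a pair of the kind just considered. The times $g_jt^{-1}$ lie in $S_i(tw,tw')$, and for $c=c_{b_0+b}$ we have
\[
\Delta_c(g_jt^{-1})-\Delta_c(g_1t^{-1})=\alpha_j-\alpha_1 .
\]
Hence $c\in\mathcal O(i,F)$.
\end{proof}

\subsection*{The extension is SP-free}
By Baire's theorem there is $c\in\bigcap_{i,F}\mathcal O(i,F)$. Let $(x,t)$ and $(x',t')$ be syndetically proximal in $X_c$. Then $\pi x=\pi x'$, because $Z$ is SP-free. If $x=x'$, the distance in the circle is constant along the orbit, so $t=t'$.

Suppose that $x\ne x'$. The set $\{g:\|t-t'+\Delta_c(g)\|<1/16\}$ is $F_0$-syndetic for some $F_0$. Choose $i$ so large that $P_i(x)\ne P_i(x')$ and that, for $f\in F_0$, the function $c(f,\cdot)$ varies by less than $1/16$ on each cell of $P_i$.

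Let $g\in S_i(x,x')$, and choose $f\in F_0$ with $\|t-t'+\Delta_c(fg)\|<1/16$. By the cocycle identity,
\[
\Delta_c(fg)-\Delta_c(g)=c(f,gx)-c(f,gx').
\]
Hence $\|t-t'+\Delta_c(g)\|<1/8$. It follows that $\|\Delta_c(g)-\Delta_c(g')\|<1/4$ for all $g,g'\in S_i(x,x')$. But $S_i(x,x')$ is $F$-syndetic for some $F$, so this contradicts $c\in\mathcal O(i,F)$. Thus $X_c$ is SP-free.

\subsection*{Continuous surjections}
Pass to the natural extension and take $Z$ to be the dyadic odometer. Its castles are single towers $(T,V)$ with $T=[0,2^n)$. Let $F$ range over intervals $[0,k)$. In the definition of $\mathcal R(i,F)$, require only that $S_i(x,x')$ meet $F+g$ for all $g\ge0$. In the definition of $\mathcal O(i,F)$, require $g,g'\ge0$.

In the density proof, let $u(w)$ be the $P$-name of $w$ on $[-2^n,2^n)$. The number of names is still $\exp(o(2^n))$. Move a pair in $\mathcal R(i,F)$ \emph{forward} to its next visit $(w,w')$ to $\pi^{-1}V$. The names of $w$ and $w'$ are distinct, since their window includes the original time $0$. The places $g_j$ now correspond to nonnegative times for the original pair. The rest of the proof is unchanged, and its last step uses only forward syndetic proximality. \qed

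\section{Sharpness of Theorem \ref{A}}

\begin{prop}\label{sharp}
Let $r(n)=o(n)$. There are a $\Z$-flow of positive entropy and $\delta>0$ with the following property. For every proximal pair $x\ne x'$ and infinitely many $n$, some interval of length $n$ contains at least $r(n)$ times $g$ with $d(gx,gx')\ge\delta$.
\end{prop}

\begin{proof}
Choose $\eps_k\in(0,1/2)$ with $H_2(\eps_k)+\eps_k\le2^{-k-2}$, where $H_2$ is binary entropy. For $q\ge2$ and $m\geq1$, a maximal subset of $[q]^m$ with pairwise Hamming distances greater than $\eps_km$ has at least
\[
q^m\big/\bigl(2^{H_2(\eps_k)m}q^{\eps_km}\bigr)\ge q^{(1-2^{-k-2})m}
\]
elements.

Let $\mathcal W_0=\{0,1\}$ and $\ell_0=1$. Let $\mathcal W_{k+1}$ be such a code of length $m_k\ge2$ over the alphabet $\mathcal W_k$, viewed as a set of binary words of length $\ell_{k+1}=m_k\ell_k$. Take $m_k$ so large that $r(\ell_{k+1})\le\eps_0\cdots\eps_k\ell_{k+1}$. Then $|\mathcal W_k|\ge2^{\ell_k/2}$, and for $k\ge1$ distinct words of $\mathcal W_k$ differ in at least $r(\ell_k)$ places.

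Let $X$ be the set of pairs $(z,y)$, with $z\in\varprojlim\Z/\ell_k\Z$ and $y\in\{0,1\}^\Z$, such that for every $k$ the sequence $y$ is a concatenation of words of $\mathcal W_k$ starting at the positions congruent to $-z_k$ modulo $\ell_k$. Let $\Z$ act by adding $1$ to $z$ and shifting $y$.

The projection of $X$ to $\{0,1\}^\Z$ is a decreasing intersection of subshifts of entropy at least $\frac12\log2$. So $\htop(X)\ge\frac12\log2$. The two points of a proximal pair have the same $z$. If they are distinct, then for every $k$ they contain two distinct words of $\mathcal W_k$ at the same position. This gives the conclusion with $n=\ell_k$.
\end{proof}

\end{document}
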